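\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[defin]{Example}
\newtheorem{remar}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}

\DeclareMathOperator{\per}{per}
\def\ol{\overline}
\def\wh{\widehat}
\def\e{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Subdiagrams, minors, and the number of ergodic measures on Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ol B$ be a subdiagram with finite levels of an arbitrary standard or generalized Bratteli diagram $B$. For every $l$, we express the product of the $l$ largest values taken by ergodic probability measures on the path space of $\ol B$ through $l\times l$ minors of products of incidence matrices. The case $l=1$ contains the known criterion for a subdiagram to be thin. A second formula, which compares determinants with permanents, counts the finite and the regular infinite ergodic measures together. For diagrams of rank $k$, it gives explicit series that converge exactly when there are $k$ such measures. We also prove that each of these measures is extended from a simple uniquely ergodic subdiagram. Examples show that three natural refinements of our criteria admit no Borel form.
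\end{abstract}

\maketitle

\section{Introduction and background}\label{intro}

\subsection{Motivation and main results}
The tail invariant measures of a Bratteli diagram $B$ are determined by its incidence matrices, but it is not clear how to read their number and their supports from these matrices. Adamska, Bezuglyi, Karpel, and Kwiatkowski \cite{ABKK} approached this problem through subdiagrams. We consider the following general forms of questions raised in their paper.

(A) What values do the ergodic probability measures of $B$ take on the path space $X_{\ol B}$ of a subdiagram $\ol B$?

(B) How many ergodic measures, finite and infinite, does $B$ have, and how many of them are positive on $X_{\ol B}$?

(C) Is every ergodic measure an extension from a uniquely ergodic subdiagram?

As in \cite{BKMS13}, the infinite measures in (B) and (C) are assumed to be \emph{regular}, that is, finite and positive on some cylinder set.

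We first recall what is known. The main theorem of \cite{ABKK} (Theorem 4.4; we use the numbering of the arXiv version) concerns simple diagrams. It says that $X_{\ol B}$ is thin in the sense of \cite{GPS}, that is, null for all invariant probability measures, exactly when the ratios of the tower heights in $\ol B$ and in $B$ tend to zero uniformly; see Example \ref{quantifier} for the formulation. Theorem 3.7 of \cite{ABKK} characterizes by a product of determinants the rank $k$ diagrams with equal row sums that have $k$ ergodic probability measures. The assumption on row sums was later removed, see \cite{BK}. Bezuglyi, Karpel, and Kwiatkowski \cite{BKK} proved a criterion of unique ergodicity for all diagrams with finite levels. They also described, up to telescoping, the finite rank diagrams with a given number of ergodic probability measures, and gave sufficient conditions in infinite rank.

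Infinite measures were classified for stationary diagrams in \cite{BKMS10}. For finite rank they were studied in \cite{BKMS13}, where (C) is answered after telescoping, and by Fisher and Talet \cite{FT}, who also allow locally infinite measures. For generalized diagrams, whose levels are countable \cite{BJKS}, an inverse limit description of the measures is given in \cite{BKKW}, criteria for finiteness of extensions in \cite{BJKRS}, and sufficient conditions for the absence of invariant probability measures in \cite{BB}.

We answer (A), (B), and (C) without assumptions on simplicity, rank, or row sums, and generalized diagrams are included. The paper is organized as follows. The rest of this section contains notation and two lemmas. In Section \ref{finite}, we compute the product of the $l$ largest values $\mu(X_{\ol B})$ over ergodic probability measures $\mu$ (Theorem \ref{thmA}). The thinness criterion and the determinant criterion of \cite{ABKK} are two special cases of this formula. Section \ref{regular} contains our main result, Theorem \ref{thmB}. For a diagram with finite levels and incidence matrices $F_n$, it implies that
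$$
\lim_{m\to\infty}\lim_{n\to\infty}\ \max_{M}\frac{|\det M|}{\per M}
=\begin{cases}1&\text{if $B$ has at least $l$ regular ergodic measures,}\\ 0&\text{otherwise,}\end{cases}
$$
where $M$ runs over the $l\times l$ submatrices of $F_{n-1}\cdots F_m$ and $\per$ is the permanent. From it we derive a complete answer, including infinite measures, to question (C) of \cite{ABKK} on rank $k$ diagrams with $k$ ergodic measures. In Section \ref{support}, we answer our question (C) affirmatively.

Our criteria have three limitations. For generalized diagrams they involve a supremum over subdiagrams with finite levels. They do not distinguish between infinite cardinalities. And they count the infinite measures separately only when there are finitely many finite ones. The examples of Section \ref{examples} show that no Borel criterion can remove any of these limitations.

The approximation of an ergodic measure by path counts along a typical path is Vershik's ergodic method \cite{V}. For $l=2$, our two coefficients are variants of the Dobrushin and Birkhoff coefficients \cite{Se}. The latter was applied to unique ergodicity of simple diagrams in \cite{F} and \cite{BKMS13}. Related structure theorems for products of nonnegative matrices of a fixed size can be found in \cite{CN} and \cite{So}.

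\subsection{Diagrams and subdiagrams}
In this paper, a \emph{Bratteli diagram} $B$ is a graded graph with at most countable levels $V_0=\{v_0\},V_1,V_2,\ldots$ and with edges going from $V_n$ to $V_{n+1}$. Every vertex emits at least one edge, and every vertex other than $v_0$ receives a finite nonzero number of edges. The diagram is \emph{standard} if all levels are finite. A generalized diagram in the sense of \cite{BJKS} takes this form when a root is joined by one edge to each vertex of its initial level.

Let $X_B$ be the Polish space of infinite paths starting at $v_0$, and let $\mathcal E$ be the tail equivalence relation. We write $x(n)\in V_n$ for the vertex of a path $x$ at level $n$, and $[e]$ for the cylinder set of a finite path $e$ starting at $v_0$. The number of paths from $w$ to $v$ is denoted by $f_{v,w}$, and $v$ is a \emph{descendant} of $w$ if $f_{v,w}>0$. The \emph{height} of $v$ is $h_v=f_{v,v_0}$. The incidence matrices and the stochastic incidence matrices are
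$$
F_n=(f_{v,w}),\qquad Q_n=(f_{v,w}h_w/h_v),\qquad v\in V_{n+1},\ w\in V_n .
$$

A \emph{subdiagram} $\ol B$ is a subgraph that contains $v_0$ and is itself a Bratteli diagram. We allow $\ol B=B$. Its levels, path counts, and heights are denoted by $\ol V_n$, $\ol f_{v,w}$, and $\ol h_v$, with $\ol f_{v,w}=0$ if $v$ or $w$ is not in $\ol B$. It is a \emph{vertex subdiagram} if it contains all edges of $B$ between its vertices. The edges of the paths in a nonempty compact set $K\subset X_{\ol B}$ form a standard subdiagram of $\ol B$ whose path space contains $K$.

For a vertex $w$, the paths starting at $w$ form a Bratteli diagram $B_w$ with root $w$ and heights $f_{v,w}$. We identify its path space with $[e]$, where $e$ is a path from $v_0$ to $w$. If $w$ is in $\ol B$, we take $e$ in $\ol B$; then $\ol B_w$ is a subdiagram of $B_w$ with path space $[e]\cap X_{\ol B}$.

\subsection{Invariant measures and typical paths}
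By a \emph{measure} we mean a nonzero $\sigma$-finite $\mathcal E$-invariant Borel measure. We do not exclude atoms, and we do not assume that $X_B$ is perfect. For a measure $\mu$ and a vertex $w$, put
$$
p_\mu(w)=\mu([e]),\qquad \ol p_\mu(w)=\mu([e]\cap X_{\ol B}),
$$
with $e$ as above, and put $\ol p_\mu(w)=0$ if $w$ is not in $\ol B$. Note that $p_\mu(v)\le p_\mu(w)$ if $v$ is a descendant of $w$. The measure is \emph{regular} if $0<p_\mu(w)<\infty$ for some $w$; thus all finite measures are regular. Regular measures are counted up to a constant multiple, and ``distinct'' means ``not proportional''. We say that $\mu$ \emph{charges} $\ol B$ if $\mu(X_{\ol B})>0$.

We use the following standard facts \cite{DJK,KM}. Distinct ergodic measures are mutually singular. Every invariant probability measure is an integral of ergodic probability measures. An invariant measure $\lambda$ on a Borel set $Z$ has a unique invariant extension $\wh\lambda$ concentrated on the saturation of $Z$, and $\wh\lambda$ is ergodic if and only if $\lambda$ is. Finally, nonnegative numbers $c(u)$ on the vertices of a standard subdiagram $\ol B$ are the cylinder values of an invariant measure $\lambda$ on $X_{\ol B}$ (possibly zero) if and only if $c(w)=\sum_{u\in \ol V_{n+1}}\ol f_{u,w}c(u)$ for all $n$ and all $w\in\ol V_n$. In this case, as in \cite[Section 1]{ABKK},
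\begin{equation}\label{ext}
\wh\lambda(X_B)=\lim_{n\to\infty}\sum_{u\in\ol V_n}h_u\,c(u).
\end{equation}

\begin{lemm}\label{typical}
Let $\mu$ and $\nu$ be distinct regular ergodic measures, and let $\ol B$ be a subdiagram. For $\mu$-almost every $x$ the following statements hold; (a), (b), and (d) do not involve $\nu$.

(a) $p_\mu(w)>0$ if and only if $x(n)$ is a descendant of $w$ for some, and then for all large, $n$. In particular, $0<p_\mu(x(n))<\infty$ for large $n$.

(b) If $p_\mu(w)<\infty$ and $0<p_\mu(w')<\infty$, then
$$
\frac{f_{x(n),w}}{f_{x(n),w'}}\to\frac{p_\mu(w)}{p_\mu(w')},\qquad
\frac{\ol f_{x(n),w}}{f_{x(n),w'}}\to\frac{\ol p_\mu(w)}{p_\mu(w')}.
$$

(c) If $p_\nu(x(n))<\infty$ for some $n$, then $p_\nu(x(n))/p_\mu(x(n))\to0$.

(d) If $x\in X_{\ol B}$, then $\ol p_\mu(x(n))/p_\mu(x(n))\to1$.
\end{lemm}

\begin{proof}
Let $e$ and $e'$ be paths from $v_0$ to $w$ and $w'$. The paths that pass through a descendant of $w$ form the saturation of $[e]$, which is null or conull. This gives (a).

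Let $\mathcal E_n(x)$ be the finite set of paths that agree with $x$ from level $n$ on. On the set $C=[e]\cup[e']$ of finite measure, averaging over $\mathcal E_n(x)\cap C$ is a conditional expectation. The corresponding $\sigma$-algebras decrease to a $\mu$-trivial one. By the reverse martingale theorem, for each Borel set $A\subset C$,
$$
\frac{|\mathcal E_n(x)\cap A|}{|\mathcal E_n(x)\cap[e']|}\to\frac{\mu(A)}{\mu([e'])}
$$
almost everywhere on $C$. The statement is tail invariant, so it holds almost everywhere on $X_B$. Taking $A=[e]$ gives the first limit in (b). For the second, we may assume that $e$ lies in $\ol B$. Let $Y_N$ be the set of paths whose first $N$ edges are in $\ol B$. For fixed $N$ and large $n$,
$$
|\mathcal E_n(x)\cap[e]\cap X_{\ol B}|\le \ol f_{x(n),w}\le|\mathcal E_n(x)\cap[e]\cap Y_N|.
$$
It remains to note that $\mu([e]\cap Y_N)\to\ol p_\mu(w)$ as $N\to\infty$.

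Statements (c) and (d) follow from the martingale differentiation theorem. For (c), apply it to the mutually singular measures $\nu$ and $\mu$ on each cylinder where both are finite. For (d), apply it to $\mu|_{X_{\ol B}}$ and $\mu$ on each cylinder where $\mu$ is finite.
\end{proof}

When finitely many measures are under consideration, a path is called \emph{$\mu$-typical} if it satisfies (a)--(d) for all vertices and all the other measures $\nu$.

\begin{lemm}\label{limits}
Let $\ol B$ be a standard subdiagram, and let $(v_k)$ be a sequence of vertices of $B$ whose levels tend to infinity. There is a Borel measure $\rho$ of mass at most $1$, possibly zero, on the set of ergodic probability measures of $B$ such that, along a subsequence,
$$
\frac{\ol f_{v_k,u}}{h_{v_k}}\to\int\ol p_\mu(u)\,d\rho(\mu)\qquad\text{for all vertices $u$ of }\ol B.
$$
\end{lemm}

\begin{proof}
The ratios lie in $[0,1]$, so along a subsequence they converge to numbers $c(u)$. Since the levels of $\ol B$ are finite, the relations
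$$
\ol f_{v_k,w}=\sum_{u\in\ol V_{n+1}}\ol f_{u,w}\ol f_{v_k,u}\quad(w\in \ol V_n),\qquad
\sum_{u\in\ol V_n}h_u\ol f_{v_k,u}\le h_{v_k}
$$
pass to the limit after division by $h_{v_k}$. The first shows that $c$ defines an invariant measure $\lambda$ on $X_{\ol B}$. The second and (\ref{ext}) give $\wh\lambda(X_B)\le1$. Let $\rho$ be the ergodic decomposition of $\wh\lambda$.
\end{proof}

\section{Values of ergodic measures on the path space of a subdiagram}\label{finite}

In this section, we deal with probability measures. Let $s_1(\ol B)\ge s_2(\ol B)\ge\cdots$ be the decreasing rearrangement of the numbers $\mu(X_{\ol B})$, where $\mu$ runs over the ergodic probability measures of $B$. That is, $s_j(\ol B)$ is the supremum of $\min_{i\le j}\mu_i(X_{\ol B})$ over distinct $\mu_1,\ldots,\mu_j$, with $\sup\emptyset=0$. Then
\begin{equation}\label{prod}
s_1(\ol B)\cdots s_l(\ol B)=\sup\Big\{\prod_{i=1}^l\mu_i(X_{\ol B}):\ \mu_1,\ldots,\mu_l\text{ distinct}\Big\}.
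\end{equation}

For a finite matrix $A$, let $A_{I,J}$ be the submatrix with rows $I$ and columns $J$, and put
$$
D_l(A)=\max_{|I|=l}\ \sum_{|J|=l}|\det A_{I,J}|.
$$
We set $D_l(A)=0$ if $A$ has no $l\times l$ submatrix. For a standard subdiagram $\ol B$ and $m<n$, define
$$
A_{m,n}=\Big(\frac{\ol f_{v,w}\,\ol h_w}{h_v}\Big)_{v\in\ol V_n,\ w\in\ol V_m}.
$$

\begin{thm}\label{thmA}
Let $\ol B$ be a standard subdiagram of a Bratteli diagram $B$, and let $l\ge1$. Then $D_l(A_{m,n})$ is nonincreasing in $n$, nondecreasing in $m$, and
\begin{equation}\label{formulaA}
\lim_{m\to\infty}\lim_{n\to\infty}D_l(A_{m,n})=s_1(\ol B)\cdots s_l(\ol B).
\end{equation}
For an arbitrary subdiagram, the product $s_1\cdots s_l$ is the supremum of these limits over its standard subdiagrams.
\end{thm}

\begin{proof}
For row vectors $a_1,\ldots,a_l$, let $\Phi(a_1,\ldots,a_l)$ be the sum of the absolute values of the $l\times l$ minors of the matrix they form. This function is a seminorm in each argument and vanishes if two arguments coincide. Also $\Phi\le\prod_i\|a_i\|_1$, with equality if the vectors have disjoint supports. In particular, $D_l\le1$ on substochastic matrices. By the Cauchy--Binet formula, $D_l(AA')\le D_l(A)D_l(A')$. We have
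$$
A_{m,n+1}=\Big(\frac{\ol f_{v,u}h_u}{h_v}\Big)A_{m,n},\qquad
A_{m,n}=A_{m+1,n}\Big(\frac{\ol f_{u,w}\ol h_w}{\ol h_u}\Big),
$$
and both additional factors are substochastic. This proves the monotonicity.

For a probability measure $\mu$, let $a_m(\mu)=(\ol h_w\ol p_\mu(w))_{w\in\ol V_m}$. Then $\|a_m(\mu)\|_1=\mu(X_{\ol B})$. Hence $\Phi(a_m(\mu_1),\ldots,a_m(\mu_l))$ does not exceed the product (\ref{prod}) for any ergodic $\mu_1,\ldots,\mu_l$, distinct or not.

Fix $m$ with $\lim_nD_l(A_{m,n})>0$, and for each $n$ choose $l$ rows at which $D_l(A_{m,n})$ is attained. By Lemma \ref{limits}, along a subsequence the $i$-th row converges to $\int a_m(\mu)\,d\rho_i(\mu)$, where $\rho_i$ has mass at most $1$. Therefore
$$
\lim_nD_l(A_{m,n})\le\int\Phi(a_m(\mu_1),\ldots,a_m(\mu_l))\,d\rho_1\cdots d\rho_l\le s_1(\ol B)\cdots s_l(\ol B).
$$

Conversely, let $\mu_1,\ldots,\mu_l$ be distinct ergodic probability measures charging $\ol B$. Choose $\mu_i$-typical paths $x^i\in X_{\ol B}$. By Lemma \ref{typical}(b) with $w'=v_0$, the row $x^i(n)$ of $A_{m,n}$ tends to $a_m(\mu_i)$. Thus
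$$
\lim_nD_l(A_{m,n})\ge\Phi(a_m(\mu_1),\ldots,a_m(\mu_l)).
$$
The sets $U_i^m=\{w\in V_m:p_{\mu_i}(w)>p_{\mu_j}(w)\text{ for all }j\ne i\}$ are pairwise disjoint. By Lemma \ref{typical}(c), $\mu_i\{x:x(m)\notin U^m_i\}\to0$. So the vectors $a_m(\mu_i)$ differ by $o(1)$ in the norm $\|\cdot\|_1$ from vectors with disjoint supports. It follows that the right-hand side tends to $\prod_i\mu_i(X_{\ol B})$ as $m\to\infty$, and (\ref{formulaA}) is proved.

The last assertion holds because finitely many probability measures can be approximated on the path space of a subdiagram by their values on one compact subset.
\end{proof}

\begin{corol}\label{corA}
Let $\ol B$ be a standard subdiagram of $B$.

(1) We have $\sup_\mu\mu(X_{\ol B})=\lim_n\max_{v\in\ol V_n}\ol h_v/h_v$, where $\mu$ runs over the ergodic probability measures.

(2) For a given ergodic probability measure $\mu$, the value $\mu(X_{\ol B})$ is the maximum of $\limsup_n\ol h_{u_n}/h_{u_n}$ over all sequences $u_n\in V_n$ such that $f_{u_n,w}/h_{u_n}\to p_\mu(w)$ for every $w$.

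(3) A standard diagram $B$ has at least $l$ ergodic probability measures if and only if $\lim_nD_l(Q_{n-1}\cdots Q_m)>0$ for some $m$. In this case the limit tends to $1$ as $m\to\infty$.

(4) A diagram $B$ has no invariant probability measure if and only if $\max_{v\in\ol V_n}\ol h_v/h_v\to0$ for each of its standard subdiagrams.
\end{corol}

\begin{proof}
The row sums of $A_{m,n}$ are $\ol h_v/h_v$, so the case $l=1$ of the theorem gives (1) and (4). The case $\ol B=B$ gives (3). For a sequence as in (2) and any $m$,
$$
\frac{\ol h_{u_n}}{h_{u_n}}\le\sum_{w\in\ol V_m}\ol h_w\frac{f_{u_n,w}}{h_{u_n}}\to\sum_{w\in\ol V_m}\ol h_wp_\mu(w),
$$
and the last sum tends to $\mu(X_{\ol B})$ as $m\to\infty$. By Lemma \ref{typical}(b), equality is attained along a typical path.
\end{proof}

Statement (1) is a quantitative form of \cite[Theorem 4.4]{ABKK}, and is an analogue of the usual variational formula for maximal ergodic averages. If $|V_n|=k$ for all $n\geq 1$, then $D_k(Q_{n-1}\cdots Q_m)=\prod_{s=m}^{n-1}|\det Q_s|$, and (3) becomes the determinant criterion of \cite{ABKK,BK}. Note also that the ergodic probability measures $\mu$ charging $\ol B$ correspond bijectively to the ergodic probability measures $\lambda$ of $\ol B$ with finite extension, and $\wh\lambda(X_B)=1/\mu(X_{\ol B})$. Thus, Theorem \ref{thmA} counts the finite extensions and finds their smallest masses.

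\begin{example}\label{quantifier}
In the arXiv version of \cite{ABKK}, Theorem 4.4 is worded for a single ergodic measure. It has to be read as a statement about all of them. Indeed, let $F_0=(1,1)^T$ and $F_n=\left(\begin{smallmatrix}n^2&1\\1&n^2\end{smallmatrix}\right)$, as in \cite[Example 3.6]{ABKK}. For each of the two vertical odometers, the ratio of heights tends to $\prod_n n^2/(n^2+1)>0$, so each is charged by an ergodic probability measure. But the measure charging one of them vanishes on the other, since their saturations are disjoint. The criterion for a single measure is Corollary \ref{corA}(2).
\end{example}

\section{The number of finite and infinite ergodic measures}\label{regular}

The normalization by heights makes infinite measures invisible. We replace it by a normalization that is insensitive to the scaling of rows and columns. For a standard subdiagram $\ol B$ and $m<n$, define
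$$
T_l(m,n)=\max\Big\{\frac{|\det(\ol f_{v,w})_{v\in I,w\in J}|}{\per(f_{v,w})_{v\in I,w\in J}}:\ I\subset\ol V_n,\ J\subset\ol V_m,\ |I|=|J|=l\Big\},
$$
where $0/0=0$ and $\max\emptyset=0$. The numerator counts paths in $\ol B$ and the denominator counts paths in $B$. Clearly, $0\le T_l\le1$.

\begin{lemm}\label{submult}
If $m<t<n$, then $T_l(m,n)\le T_l(m,t)\,T_l(t,n)$.
\end{lemm}

\begin{proof}
Write $\ol F_{I,J}$ and $F_{I,J}$ for the two matrices in the definition. By the Cauchy--Binet formula,
$$
|\det\ol F_{I,J}|\le T_l(t,n)\,T_l(m,t)\sum_{K\subset\ol V_t,\ |K|=l}\per F_{I,K}\,\per F_{K,J}.
$$
Substitute $f_{v,w}=\sum_{u\in V_t}f_{v,u}f_{u,w}$ into $\per F_{I,J}$ and expand. The sum over $K$ consists of those terms in which the $l$ intermediate vertices are distinct and lie in $\ol V_t$. Hence it is at most $\per F_{I,J}$.
\end{proof}

In particular, $T_l(m,n)$ is nonincreasing in $n$ and nondecreasing in $m$.

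\begin{thm}\label{thmB}
Let $\ol B$ be a standard subdiagram of a Bratteli diagram $B$. Let $N\in\{0,1,\ldots,\infty\}$ be the number of regular ergodic measures, finite or infinite, that charge $\ol B$.

(1) If $N\ge l$, then $\lim_m\lim_nT_l(m,n)=1$.

(2) If $N<l$, then $\lim_nT_l(m,n)=0$ for every $m$.

For an arbitrary subdiagram, in particular for $B$ itself, the number of regular ergodic measures charging it is the supremum of the numbers $N$ over its standard subdiagrams.
\end{thm}

\begin{proof}
The last assertion follows from the fact that a Borel set of positive $\sigma$-finite measure contains a compact set of positive measure.

We prove (1). Let $\mu_1,\ldots,\mu_l$ be distinct regular ergodic measures charging $\ol B$, and write $p_i,\ol p_i$ for $p_{\mu_i},\ol p_{\mu_i}$. Choose $\mu_i$-typical paths $x^i\in X_{\ol B}$, and put $P_i=\{w:p_i(w)>0\}$. For a permutation $\sigma\ne\mathrm{id}$, consider
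$$
R_\sigma(m,n)=\prod_{i=1}^l\frac{f_{x^i(n),\,x^{\sigma(i)}(m)}}{f_{x^i(n),\,x^i(m)}}.
$$
We claim that $\lim_nR_\sigma(m,n)$ exists for large $m$ and tends to $0$ as $m\to\infty$.

Suppose first that $P_{\sigma(i)}\not\subset P_i$ for some $i$, and take $w\in P_{\sigma(i)}\setminus P_i$. For large $m$, the vertex $x^{\sigma(i)}(m)$ is a descendant of $w$, whereas no $x^i(n)$ is. So $R_\sigma(m,n)=0$ for all $n$.

Otherwise $P_{\sigma(i)}\subset P_i$ for all $i$. Going around the cycles of $\sigma$, we get $P_{\sigma(i)}=P_i$. Take $w$ with $0<p_i(w)<\infty$. Then $w\in P_{\sigma(i)}$, so for large $m$ the vertex $x^{\sigma(i)}(m)$ is a descendant of $w$, and $p_i(x^{\sigma(i)}(m))<\infty$. By Lemma \ref{typical}(b) and a rearrangement of the denominators,
$$
\lim_nR_\sigma(m,n)=\prod_i\frac{p_i(x^{\sigma(i)}(m))}{p_i(x^i(m))}
=\prod_i\frac{p_i(x^{\sigma(i)}(m))}{p_{\sigma(i)}(x^{\sigma(i)}(m))}.
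$$
In the last product, the factors with $\sigma(i)=i$ equal $1$, and the others tend to $0$ by Lemma \ref{typical}(c). The claim follows.

Put $\eta_m=\sum_{\sigma\ne\mathrm{id}}\lim_nR_\sigma(m,n)$, so that $\eta_m\to0$. By Lemma \ref{typical}(b) and (d),
$$
\theta_m:=\lim_n\prod_i\frac{\ol f_{x^i(n),x^i(m)}}{f_{x^i(n),x^i(m)}}=\prod_i\frac{\ol p_i(x^i(m))}{p_i(x^i(m))}\to1 .
$$
Consider the rows $x^i(n)$ and the columns $x^j(m)$. If $\theta_m>\eta_m$ and $n$ is large, the determinant is nonzero, so these rows are distinct and so are these columns. We obtain $\lim_nT_l(m,n)\ge(\theta_m-\eta_m)/(1+\eta_m)$, which proves (1).

For (2), we show that the matrix $(\ol f_{v,w})$ is close to a matrix of rank at most $N$, with an error in each entry that is small relative to $f_{v,w}$.

\begin{lemm}\label{lowrank}
Suppose that $N<\infty$, and let $\mu_1,\ldots,\mu_N$ be the regular ergodic measures charging $\ol B$. Fix $m$. For $w\in\ol V_m$, put $b_i(w)=\ol p_i(w)$ if $p_i(w)<\infty$, and $b_i(w)=0$ otherwise. Then every sequence of vertices whose levels tend to infinity has a subsequence $(v_k)$ for which there are numbers $t_{i,k}\ge0$ and $\e_k\to0$ with
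$$
\Big|\ol f_{v_k,w}-\sum_{i=1}^Nt_{i,k}\,b_i(w)\Big|\le\e_k\,f_{v_k,w}\qquad\text{for all }w\in\ol V_m .
$$
\end{lemm}

\emph{Proof of the lemma.} Let $S(w)=\{i:b_i(w)>0\}$. The ergodic probability measures of $B_w$ that charge $\ol B_w$ are exactly the normalized restrictions of the measures $\mu_i$ with $i\in S(w)$. Pass to a subsequence such that, for each $w\in\ol V_m$, the numbers $f_{v_k,w}$ are either all zero or all positive. In the second case, apply Lemma \ref{limits} to $B_w$ and $\ol B_w$. After passing to a further subsequence, we get constants $c_{i,w}\ge0$ such that
\begin{equation}\label{local}
\ol f_{v_k,u}=\Big(\sum_{i\in S(w)}c_{i,w}\,\ol p_i(u)+o(1)\Big)f_{v_k,w}\qquad(k\to\infty)
\end{equation}
for every fixed vertex $u$ of $\ol B_w$. In the first case, (\ref{local}) holds with $c_{i,w}=0$. Define
$$
t_{i,k}=\max\{c_{i,w'}f_{v_k,w'}:\ w'\in\ol V_m,\ i\in S(w')\}.
$$
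We claim that
\begin{equation}\label{coef}
t_{i,k}=(c_{i,w}+o(1))f_{v_k,w}\qquad\text{whenever }i\in S(w).
\end{equation}
Only the upper bound needs a proof. Let $i\in S(w)\cap S(w')$, $c_{i,w'}>0$, and $\e>0$. Take a $\mu_i$-typical path $x\in X_{\ol B}$. By Lemma \ref{typical}(b), $\ol f_{x(n),w}/f_{x(n),w}\to\ol p_i(w)/p_i(w)>0$, and similarly for $w'$. So $x(n)$ belongs to both $\ol B_w$ and $\ol B_{w'}$ for large $n$. For $j\in S(w)\setminus\{i\}$, we then have $p_j(x(n))\le p_j(w)<\infty$. Hence Lemma \ref{typical}(c) and (d) give $\ol p_j(x(n))/\ol p_i(x(n))\to0$. We can therefore fix a common vertex $u=x(n)$ of $\ol B_w$ and $\ol B_{w'}$ with
$$
\ol p_i(u)>0,\qquad\sum_{j\in S(w)\setminus\{i\}}c_{j,w}\,\ol p_j(u)\le\e\,\ol p_i(u).
$$
Applying (\ref{local}) to $w'$ and to $w$ with this $u$, we get
$$
\big(c_{i,w'}\ol p_i(u)-o(1)\big)f_{v_k,w'}\le\ol f_{v_k,u}\le\big((c_{i,w}+\e)\ol p_i(u)+o(1)\big)f_{v_k,w}.
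$$
Thus $c_{i,w'}f_{v_k,w'}\le(c_{i,w}+2\e)f_{v_k,w}$ for large $k$. Since $\ol V_m$ is finite, (\ref{coef}) follows. Finally, (\ref{coef}) and (\ref{local}) with $u=w$ yield
$$
\sum_it_{i,k}b_i(w)=\Big(\sum_{i\in S(w)}c_{i,w}\ol p_i(w)+o(1)\Big)f_{v_k,w}=\ol f_{v_k,w}+o(1)f_{v_k,w}.
$$
The lemma is proved.

\medskip
We return to the \emph{proof of the theorem}. Let $N<l$, and suppose that $\lim_nT_l(m,n)>0$ for some $m$. For each $n$, choose sets $I$ and $J$ at which $T_l(m,n)$ is attained, and apply Lemma \ref{lowrank} successively to the $l$ sequences of rows. Along a subsequence, we obtain matrices $M$ of rank at most $N$ such that
$$
|\ol F_{I,J}-M|\le\e F_{I,J}\quad\text{entrywise, where }\e\to0 .
$$
Since $\det M=0$ and $0\le\ol F_{I,J}\le F_{I,J}$, a termwise comparison of the two determinants gives
$$
|\det\ol F_{I,J}|\le\big((1+\e)^l-1\big)\per F_{I,J}.
$$
Hence $T_l(m,n)\to0$ along the subsequence, a contradiction.
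\end{proof}

We now take $\ol B=B$. For a finite nonnegative matrix $F$, let $\tau_l(F)$ be the maximum of $|\det M|/\per M$ over its $l\times l$ submatrices. Then $T_l(m,n)=\tau_l(F_{n-1}\cdots F_m)$. If $F$ is positive and $\phi$ is its least cross ratio, then $\tau_2(F)=(1-\phi)/(1+\phi)$, while the Birkhoff coefficient is $(1-\sqrt\phi)/(1+\sqrt\phi)$. So the next corollary extends the criterion of unique ergodicity in \cite{F,BKMS13}.

\begin{corol}\label{telescope}
A standard diagram has fewer than $l$ regular ergodic measures if and only if it has a telescoping whose incidence matrices $F'_n$ satisfy $\sum_n(1-\tau_l(F_n'))=\infty$.
\end{corol}

\begin{proof}
If there are fewer than $l$ measures, then by Theorem \ref{thmB}(2) we can telescope so that $\tau_l(F'_n)\le1/2$ for all $n$. Conversely, if the series diverges, then $\lim_nT_l(m,n)=0$ for all $m$ by Lemma \ref{submult}, and Theorem \ref{thmB}(1) applies.
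\end{proof}

A nonnegative square matrix is \emph{sign-nonsingular} if the expansion of its determinant has a nonzero term and all nonzero terms have the same sign. Equivalently, $|\det M|=\per M>0$.

\begin{corol}\label{recurrent}
Let $B$ be standard, and suppose that every finite block of the sequence $(F_n)_{n\ge1}$ occurs in it infinitely often. Then $B$ has at least $l$ regular ergodic measures if and only if every product $F_{n-1}\cdots F_m$, $1\le m<n$, has a sign-nonsingular $l\times l$ submatrix. In particular, the number of these measures depends only on the positions of the zero entries.
\end{corol}

\begin{proof}
If the condition holds, then $T_l(m,n)=1$ for $1\le m<n$. If it fails, then some block has $\tau_l<1$. This block has infinitely many disjoint occurrences, so $\lim_nT_l(m,n)=0$ for all $m$ by Lemma \ref{submult}.
\end{proof}

Suppose next that $|V_n|=k$ for all $n\ge1$. There are no minors of order $k+1$, so $B$ has at most $k$ regular ergodic measures. We determine when this bound is attained. Given $m$ and a numbering of each level $V_n$, $n\ge m$, by $1,\ldots,k$, write $F_n=(f^{(n)}_{i,j})$ and
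$$
\pi_i^{(n)}=\prod_{s=m}^{n-1}f^{(s)}_{i,i}.
$$
Let $\Gamma$ be the directed graph on $\{1,\ldots,k\}$ with an arrow $j\to i$ if $f^{(n)}_{i,j}>0$ for infinitely many $n$.

\begin{thm}\label{rankk}
Let $|V_n|=k$ for all $n\ge1$. The following are equivalent.

(i) $B$ has exactly $k$ regular ergodic measures.

(ii) For some $m\ge1$,
$$
\inf_{n>m}\frac{|\det F_m|\cdots|\det F_{n-1}|}{\per(F_{n-1}\cdots F_m)}>0 .
$$

(iii) There are $m\ge1$ and a numbering of the levels such that $f_{i,i}^{(n)}>0$ for all $i$ and all $n\ge m$, and
\begin{equation}\label{series}
\sum_{n\ge m}f^{(n)}_{i,j}\,\frac{\pi_j^{(n)}}{\pi_i^{(n+1)}}<\infty
\end{equation}
whenever $i\ne j$ lie in the same strongly connected component of $\Gamma$.

In this case, the measures are the extensions from the $k$ odometers given by the numbering. The $i$-th of them is finite if and only if $h_i^{(n)}/\pi_i^{(n)}$ is bounded, where $h_i^{(n)}$ is the height of the vertex $i\in V_n$.
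\end{thm}

\begin{proof}
The equivalence of (i) and (ii) is Theorem \ref{thmB} with $l=k$. Given a numbering as in (iii), denote by $i_n$ the vertex $i$ of $V_n$. Let $\ol B_i$ be the subdiagram formed by one path from $v_0$ to $i_m$ and all edges from $i_n$ to $i_{n+1}$, $n\ge m$. Increasing $m$ changes neither the saturation of $X_{\ol B_i}$ nor the convergence of (\ref{series}). For this subdiagram, $T_1(m,n)=\pi_i^{(n)}/f_{i_n,i_m}$.

Assume (i). Typical paths $x$ and $y$ of distinct measures $\mu$ and $\nu$ have only finitely many common vertices. Indeed, otherwise Lemma \ref{typical}(a) and (c) would show that both $p_\nu/p_\mu$ and $p_\mu/p_\nu$ tend to $0$ along these vertices. Choose typical paths $x^1,\ldots,x^k$ of the measures $\mu_1,\ldots,\mu_k$. From some level $m$ on, their vertices exhaust $V_n$, and we give $x^i(n)$ the number $i$. Every $\mu_i$-typical path eventually avoids the vertices of $x^j$ for $j\ne i$. So $\mu_i$ charges $\ol B_i$. By Theorem \ref{thmB}(1), after increasing $m$ we may assume that $f_{i_n,i_m}/\pi_i^{(n)}$ is bounded for every $i$.

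Let $j\ne i$ be in the component of $i$. Since the diagonal entries are positive, there is a path in $B$ from $i_m$ to $j_L$ for some $L$. Continue it along the vertices $j$ up to a level $s$, and then along the vertices $i$. Counting these paths, we get
$$
\frac{f_{i_n,i_m}}{\pi_i^{(n)}}\ge\frac1{\pi_j^{(L)}}\sum_{s=L}^{n-1}f^{(s)}_{i,j}\frac{\pi_j^{(s)}}{\pi_i^{(s+1)}}.
$$
This proves (\ref{series}).

Assume (iii). Increase $m$ so that every edge from level $m$ on corresponds to an arrow of $\Gamma$. Fix $i$, and let $C$ be its component. A path from $i_m$ to $j_n$ with $j\in C$ uses only vertices numbered by $C$. Therefore the numbers $y_n=\max_{j\in C}f_{j_n,i_m}/\pi_j^{(n)}$ satisfy
$$
y_m=1,\qquad y_{n+1}\le\Big(1+\sum_{j,j'\in C,\ j\ne j'}f^{(n)}_{j,j'}\frac{\pi^{(n)}_{j'}}{\pi_j^{(n+1)}}\Big)y_n .
$$
By (\ref{series}), they are bounded. Theorem \ref{thmB}(2) now shows that $\ol B_i$ is charged by a regular ergodic measure. The saturations of the sets $X_{\ol B_i}$ are disjoint, so these $k$ measures are distinct. The statement about finiteness is Corollary \ref{corA}(1).
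\end{proof}

\begin{remar}
The $i$-th measure in Theorem \ref{rankk} is non-atomic exactly when $f^{(n)}_{i,i}>1$ infinitely often. For a simple illustration, take $F_0=(1,1)^T$ and $F_n=\left(\begin{smallmatrix}3&0\\1&2\end{smallmatrix}\right)$. Here $\det Q_n=2/3$, so there is one ergodic probability measure. The ratio in (ii) equals $1$, so there is also exactly one infinite regular ergodic measure.
\end{remar}

\section{Subdiagrams supporting ergodic measures}\label{support}

In finite rank, ergodic measures are carried by disjoint simple subdiagrams of a telescoping \cite[Theorem 3.3]{BKMS13}. The authors of \cite{ABKK} asked for a description of the supports in general. The next theorem applies to every diagram and needs no telescoping. Recall that a standard diagram is \emph{simple} if for every $m$ there is $n>m$ such that all vertices of level $n$ are descendants of all vertices of level $m$.

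\begin{thm}\label{thmC}
Let $B$ be a Bratteli diagram. To every regular ergodic measure $\mu$ one can assign a standard, simple, uniquely ergodic vertex subdiagram $\ol B_\mu$ such that:

(1) $0<\mu(X_{\ol B_\mu})<\infty$, so that $\mu$ is a multiple of the extension of the invariant probability measure of $\ol B_\mu$;

(2) for distinct $\mu$ and $\nu$, the subdiagrams $\ol B_\mu$ and $\ol B_\nu$ have only finitely many common vertices.

If $\mu$ is a probability measure, then $\mu(X_{\ol B_\mu})$ can be made arbitrarily close to $1$.
\end{thm}

\begin{proof}
Fix $\e\in(0,1)$. Choose a path $e$ from $v_0$ to a vertex $w_0$ with $0<p_\mu(w_0)<\infty$, taking $w_0=v_0$ if $\mu$ is finite. By Egorov's theorem, there is a compact set $K\subset[e]$ with $\mu(K)>(1-\e)\mu([e])$ on which Lemma \ref{typical}(a) holds and on which, for each admissible pair $w,w'$, the first limit in Lemma \ref{typical}(b) is uniform. Let $B'=B'_\mu$ be the vertex subdiagram with levels $V'_n=\{x(n):x\in K\}$. It is standard, and $\mu(K)\le\mu(X_{B'})\le h_{w_0}p_\mu(w_0)<\infty$.

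Suppose that $B'_\mu$ and $B'_\nu$ have infinitely many common vertices $v_k$. For one of them, say $u$, both $p_\mu(u)$ and $p_\nu(u)$ are positive and finite. For every descendant $w$ of $u$, the uniform convergence gives
$$
\frac{p_\mu(w)}{p_\mu(u)}=\lim_k\frac{f_{v_k,w}}{f_{v_k,u}}=\frac{p_\nu(w)}{p_\nu(u)}.
$$
So $\mu$ and $\nu$ are not mutually singular, and hence they are proportional. Thus (2) holds for any choice of $\ol B_\mu$ inside $B'_\mu$.

Let $\mu'$ be the normalized restriction of $\mu$ to $X_{B'}$. It is ergodic. Denote by $f'$, $h'$, and $p'$ the path counts, heights, and cylinder values of $\mu'$ in $B'$. Put $n_1=1$ and $U_1=\{w\in V_1':p'(w)>0\}$. Given $n_k$ and $U_k$, define
$$
U_{k+1}=\Big\{v\in V'_{n_{k+1}}:\ p'(v)>0,\ \ \Big|\frac{f'_{v,w}}{h'_v\,p'(w)}-1\Big|<2^{-k}\text{ for all }w\in U_k\Big\}.
$$
By Lemma \ref{typical}(b), we can take $n_{k+1}>n_k$ so large that
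$$
\mu'\{x:x(n_{k+1})\notin U_{k+1}\}<2^{-k}\e.
$$
The set $Z$ of paths in $B'$ that pass through all the sets $U_k$ has $\mu'(Z)>1-\e$. Let $\ol B_\mu$ be the vertex subdiagram with levels $\{x(n):x\in Z\}$. Its path space is $Z$, and $\mu(Z)>(1-\e)^2\mu([e])$.

Every vertex of $U_k$ is joined in $B'$ to every vertex of $U_{k+1}$. Consequently, the level $n_k$ of $\ol B_\mu$ is $U_k$, all paths of $B'$ from $U_k$ to $U_{k+1}$ lie in $\ol B_\mu$, and $\ol B_\mu$ is simple.

Let $c$ and $\tilde c$ be the cylinder values of two invariant probability measures of $\ol B_\mu$. For $w\in U_k$, the number $c(w)=\sum_{v\in U_{k+1}}f'_{v,w}c(v)$ lies between $(1-2^{-k})\gamma\, p'(w)$ and $(1+2^{-k})\gamma\, p'(w)$, where $\gamma=\sum_{v\in U_{k+1}} h'_vc(v)$ does not depend on $w$. The same is true for $\tilde c$ with another constant. Both measures have mass $1$, so $c(w)/\tilde c(w)\to1$ uniformly in $w\in U_k$ as $k\to\infty$. Every cylinder is a disjoint union of cylinders ending in $U_k$ for large $k$. Hence the two measures coincide.
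\end{proof}

\begin{remar}
Suppose that an ergodic measure is not regular but is finite and positive on the path space of some subdiagram; such measures are considered in \cite{FT}. Applying Theorem \ref{thmC} inside that subdiagram, we see that this measure is also extended from a simple uniquely ergodic standard subdiagram.
\end{remar}

\section{Examples}\label{examples}

We code a diagram by its vertex sets, regarded as subsets of a fixed countable set, and by the entries of its incidence matrices. The codes form a standard Borel space. Any criterion built from the entries by arithmetic operations and by countable sums, products, suprema, and limits defines a Borel set of codes. For example, by Theorems \ref{thmA} and \ref{thmB}, the standard diagrams with at least $l$ ergodic probability measures form a Borel set, and so do those with at least $l$ regular ergodic measures.

\begin{thm}\label{nonborel}
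None of the following sets is Borel:

(1) the stationary generalized diagrams with an irreducible aperiodic incidence matrix, all of whose row sums equal $2$, that have an invariant probability measure;

(2) the simple standard diagrams that have uncountably many ergodic probability measures;

(3) the standard diagrams that have an infinite regular ergodic measure.
\end{thm}

\begin{proof}
We use three classical complete analytic, hence non-Borel, sets \cite[Section 27]{K}. They are the trees on $\mathbb N$ that have an infinite branch, the pruned binary trees that have uncountably many branches, and the pruned binary trees that have a branch with infinitely many $1$'s. In each case we give a Borel map from nonempty trees $T$ to diagrams that reduces this set to the set in question.

(1) Let $t_1,t_2,\ldots$ be all nonempty finite words over $\mathbb N$, and let $a_0$ be the empty word. Add new symbols $a_1,a_2,\ldots$ Define a Markov chain with transition matrix $P$ on these states as follows.
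\begin{itemize}
\item From a nonempty word $t$, go to its parent if $t\in T$, and to $a_0$ otherwise.
\item From $a_0$, go to $a_0$ or to $a_1$, each with probability $1/2$.
\item From $a_{2^k}$, $k\ge1$, go to $t_k$ or to $a_{2^k+1}$, each with probability $1/2$.
\item From any other $a_j$, go to $a_{j+1}$.
\end{itemize}
The chain is irreducible and aperiodic. Starting at $a_0$, it reaches $a_{2^k}$ before returning with probability $2^{-k}$. So the mean return time is at least $\sum_k2^{k-1}2^{-k}=\infty$, and therefore $P^n(a_0,w)\to0$ for every $w$.

Let $B$ be the stationary diagram with $F_n=2P$ for $n\ge1$, and with one edge from the root to each vertex of $V_1$. Then $h_v=2^{n-1}$ and $f_{v,w}/h_v=P^{n-1}(v,w)$ for $v\in V_n$ and $w\in V_1$.

If $T$ has an infinite branch, then its initial segments of length $n$, placed at level $n$, form an odometer with $\ol h_v=h_v$. By Corollary \ref{corA}(1), $B$ has an invariant probability measure.

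Suppose that $T$ has no infinite branch. Infinite paths in $B$ are reversed trajectories of the chain. Along a path, $a_j$ with $j\ge1$ can be followed only by $a_{j-1}$, and $t_k$ only by $a_{2^k}$ or by a child of $t_k$ in $T$. Hence every path visits $a_0$ infinitely often. If $\mu$ were an ergodic probability measure, Lemma \ref{typical}(b) would give $p_\mu(w)=0$ for all $w\in V_1$, which is impossible.

(2) Let $V_n$ be the set of words of length $n$ in $T$. Join each $t\in V_{n+1}$ to its parent by $4^n$ edges and to each other vertex of $V_n$ by one edge. (Diagrams of this kind are close to those with chain subdiagrams in \cite{BKK}.) The diagram is simple, and the heights are constant on each level. At most a fraction $2^{-n}$ of the edges entering a vertex of $V_{n+1}$ do not come from its parent. By the Borel--Cantelli lemma, almost every path eventually follows a branch of $T$, for any invariant probability measure. This branch is a tail invariant function of the path, so it is almost everywhere constant for an ergodic measure.

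Conversely, each branch defines an odometer with $\ol h_v/h_v\ge\prod_{n\geq 0}(1+2^{-n})^{-1}>0$. By Theorem \ref{thmA} with $l=1$ and $l=2$, exactly one ergodic probability measure charges it. So the ergodic probability measures are in bijection with the branches of $T$.

(3) For $n\ge1$, let $V_n$ consist of the words of length $n$ in $T$ and one more vertex $*$. Join the root to each vertex of $V_1$ by two edges. For $n\ge1$, draw two edges from $*\in V_n$ to $*\in V_{n+1}$, and two edges to each word in $V_{n+1}$ from its parent. If the word ends in $1$, draw two more edges to it from $*\in V_n$.

Every path either stays at $*$ or eventually follows a branch. So every ergodic measure charges the odometer through $*$ or the odometer of a branch. For each of these odometers, $T_1(m,n)=1$ and $T_2(m,n)=0$ when $m\ge1$. By Theorem \ref{thmB}, it is charged by exactly one regular ergodic measure. The vertex $*\in V_n$ has height $2^n$. A word $t\in V_n$ has height $2^n(1+r)$, where $r$ is the number of $1$'s in $t$ after its first letter. By Corollary \ref{corA}(1), the measure through $*$ is finite, and the measure of a branch is infinite if and only if the branch contains infinitely many $1$'s.
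\end{proof}

By part (1), the quantifier over standard subdiagrams in Corollary \ref{corA}(4) cannot be eliminated. In particular, no Borel refinement of the ratio tests in \cite{BB} is both necessary and sufficient, even for stationary diagrams. By part (2), no Borel criterion separates countably many ergodic measures from uncountably many. By part (3), no Borel criterion counts the infinite regular measures alone, although Theorem \ref{thmA} counts the finite ones and Theorem \ref{thmB} counts the two kinds together.

\end{document}
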